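\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\let\mc\mathcal
\let\wh\widehat
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sp}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\lw}[1]{{\textstyle\bigwedge}^{\!#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spl}{Spl}

\title[Regularity and generators of Segre syzygies]{Regularity and generators of the $\Delta$-modules of Segre syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden proved that the $p$-syzygies of all Segre embeddings form a finitely generated $\Delta$-module $F_p$ with rational Hilbert series. We prove quantitative forms of both statements. First, the regularity of $F_p$ as a $\Delta$-module is exactly $p+1$. In particular, all $p$-syzygies come from products of at most $p+1$ projective spaces; we show that more than $p/2-\sqrt{p}$ factors are needed. Second, we give an explicit denominator for the Hilbert series, and show that the series is determined by products of at most $p$ projective spaces. We also compute the series for $p=4$, the first case in which it is not an Euler characteristic. The upper bounds come from realizing the Koszul complex of a Segre embedding inside the \v{C}ech complex of an arrangement of linear subspaces, the number of which does not depend on the number of factors.
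\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V=(V_1,\ldots,V_n)$ be a tuple of finite dimensional complex vector spaces, put $W=V_1\otimes\cdots\otimes V_n$, and consider the Segre variety
\[
X(V)=\P(V_1)\times\cdots\times\P(V_n)\subset\P(W).
\]
Snowden \cite{Sn} proved two finiteness theorems about its $p$-syzygies, for $p$ fixed and $V$ arbitrary: they are all obtained by substitution from finitely many ``master syzygies,'' and their characters are recorded by a rational function. Sam and Snowden \cite[\S 9]{SS} extended these theorems to arbitrary fields and strengthened the rationality statement. Oeding, Raicu and Sam \cite{ORS} gave a sharp bound for the \emph{degree} of a $p$-syzygy. We know of no explicit bound in the literature for the \emph{number of factors} involved in a master syzygy. In this paper we determine that number up to an asymptotic factor of two, and we determine its homological counterpart exactly.

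\subsection{The first theorem (informal)}

One can regard several of the $V_i$ as a single vector space, namely their tensor product. We call this \emph{merging} the factors. It produces a larger Segre variety in $\P(W)$, whose syzygies restrict to syzygies of $X(V)$. For instance, the equations of $X(V)$ are spanned by those obtained by merging the $V_i$ into two groups. How many groups does one need for $p$-syzygies?

\begin{Theorem}[Informal version]
Every $p$-syzygy of a Segre embedding is a sum of syzygies obtained by merging the factors into at most $p+1$ groups. In general $p/2-\sqrt p$ groups do not suffice.
\end{Theorem}
\setcounter{Theorem}{0}

\subsection{The first theorem}

Let $R=\bigoplus R_q$, with $R_q=\bigotimes_i\Sym^q(V_i)$, be the coordinate ring of $X(V)$, and put
\[
F_p(V)=\Tor_p^{\Sym(W)}(R,\C).
\]
Its piece of degree $p+q$ is denoted $K_{p,q}(V)$. This is the homology of the Koszul complex at $R_q\otimes\lw{p}W$. For a partition $\pi$ of the set $[n]=\{1,\ldots,n\}$, let $V_\pi$ be the tuple of the spaces $V_B=\bigotimes_{i\in B}V_i$, for $B\in\pi$. Merging gives maps $F_p(V_\pi)\to F_p(V)$. These maps, with functoriality in the $V_i$ and permutations of the factors, make $F_p$ a \emph{$\Delta$-module} in the sense of \cite{Sn}. The number $n$ of factors is called the \emph{order}.

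For a $\Delta$-module $F$, let $(\Psi F)(V)$ be the quotient of $F(V)$ by the images of the $F(V_\pi)$ with $\pi$ non-discrete. Then $\Psi F$ records the minimal generators of $F$, and the left derived functors $L^i\Psi F$, introduced in \cite[\S 2]{Sn}, record its minimal free resolution. We define the \emph{regularity} of $F$ to be the least $r$ such that $L^i\Psi F$ vanishes in orders greater than $r+i$, for all $i$. For $J\subset[n]$, let $\pi_J$ be the partition which merges all the indices outside $J$ and leaves those in $J$ alone.

\begin{Theorem}
\label{thmA}
Let $p\ge1$. The $\Delta$-module $F_p$ has regularity exactly $p+1$. More precisely:
\begin{enumerate}
\item[(a)] $L^i\Psi F_p$ vanishes in orders greater than $p+i+1$, for all $i\ge0$. In particular, $F_p$ is generated in orders at most $p+1$.
\item[(b)] $L^i\Psi F_p$ is non-zero in order $p+i+1$, for all sufficiently large $i$.
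\item[(c)] $F_p$ is not generated in orders at most $p/2-\sqrt p$.
\item[(d)] For every $V$, the space $F_p(V)$ is the sum of the images of the $F_p(V_{\pi_J})$ with $|J|\le p$. This becomes false if the bound on $|J|$ is lowered to $p-2\sqrt p-2$.
\end{enumerate}
\end{Theorem}

Every partition occurring in $R_q\otimes\lw{p}W$ has at most $p+1$ rows. Thus (a) gives an explicit list of master syzygies: the $p$-syzygies of $(\P^p)^n$ for $n\le p+1$. The regularity bound is optimal for every $p$, and the bound in (d) is asymptotically optimal. We do not determine the exact order of generation, since a factor of two separates (a) from (c).

\subsection{The second theorem}

Decompose the order $n$ part of $F_p$ into tensor products of Schur functors, and replace each summand $\bS_{\lambda_1}(V_1)\otimes\cdots\otimes\bS_{\lambda_n}(V_n)$ by the monomial $s_{\lambda_1}\cdots s_{\lambda_n}$ in commuting formal variables. The sum over $n$ is the series $f_p^*$ of \cite{Sn}, and the sum with weights $1/n!$ is $f_p$. A superscript $(d)$ indicates the contribution of the syzygies of degree $d$.

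Let $s'_\mu$ be the linear form in the $s_\lambda$ given by the Schur expansion of the power sum symmetric function $p_\mu$. Let $\boxtimes$ be the product of linear forms that corresponds to multiplication of symmetric functions, and let $\tau_\mu$ be the substitution $s_\lambda\mapsto s_\lambda\boxtimes s'_\mu$. Write $\sgn(\mu)$ for the sign of a permutation of cycle type $\mu$, and $z_\mu$ for the order of its centralizer.

\begin{Theorem}
\label{thmB}
For $a\ge q\ge1$ there is a polynomial $P_{a,q}$ of degree at most $a-q$, in the variables $s_\lambda$ with $\lambda\vdash a$ and $\lambda\ne(a)$, with the following property. For all $p,q\ge1$, with $d=p+q$,
\[
f_p^{(d)}=\sum_{a=q}^{d}\ \sum_{\mu\vdash d-a}\frac{\sgn(\mu)}{z_\mu}\,\tau_\mu\big(P_{a,q}\,e^{s_{(a)}}\big)
-\delta_{q,1}\sum_{\mu\vdash d}\frac{\sgn(\mu)}{z_\mu}\,e^{s'_\mu}.
\]
Consequently, the denominator of $(f_p^*)^{(d)}$ divides
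\[
\prod_{\mu\vdash d}(1-s'_\mu)^{\delta_{q,1}}\cdot\prod_{a=q}^d\ \prod_{\mu\vdash d-a}\big(1-s_{(a)}\boxtimes s'_\mu\big)^{a-q+1}.
\]
The polynomials $P_{a,q}$ with $a-q\le p$, and hence $f_p$, can be read off from the terms of order at most $p$ in $f_1,\ldots,f_p$.
\end{Theorem}

Sam and Snowden \cite{SS} had already shown that $f_p$ is built from polynomials and exponentials, answering \cite[Question~5]{Sn}. Theorem~\ref{thmB} identifies the exponents that can occur and bounds the polynomials.

The series $f_1$, $f_2$, $f_3$ and $f_4^{(5)}$ are Euler characteristics, and are computed in \cite[\S 5]{Sn}. We compute the rest of $f_4$, as asked in \cite[Question~6]{Sn}.

\begin{Theorem}
\label{thmC}
We have $f_4=f_4^{(5)}+\big(\tfrac12 s_{(2,2,2)}^2+\tfrac16 s_{(3,3)}^3\big)e^{s_{(6)}}$.
\end{Theorem}

In particular, $f_4$ is not a polynomial in the $e^{\pm s_\lambda}$ alone. This confirms a suspicion expressed in \cite[Question~5]{Sn}.

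\subsection{Outline of proofs}

In \S\ref{s:arr} we find the degree $d$ part of the Koszul complex of $X(V)$, apart from its first term, inside the \v{C}ech complex of an arrangement of $d-1$ linear subspaces. This is a linear analogue of Green's use of partial diagonals \cite{G}. The number of factors of $X(V)$ becomes the degree in a polynomial ring, so it can be controlled by Castelnuovo--Mumford regularity. We bound this regularity by the approximation method of Derksen and Sidman \cite{DS,DS2}, which extends an argument of Conca and Herzog \cite{CH}. In \S\ref{s:res} we transfer the bound to $\Delta$-modules using partition lattices, and prove that it is attained. In \S\ref{s:gen} we construct explicit linear syzygies which require many factors. Theorems~\ref{thmB} and~\ref{thmC} are proved in \S\ref{s:hilb}.

\section{Arrangements of subspaces}
\label{s:arr}

In this section we bound the regularity of the cohomology of a \v{C}ech complex, and then relate this complex to syzygies. The case $k=0$ of Proposition~\ref{reg} is the theorem of \cite{DS}. The general case is an application of the method of \cite{DS2}, and we give the argument in full. For recent work on complexes attached to subspace arrangements, see also \cite{CT}.

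\subsection{The \v{C}ech complex}

Let $E$ be a finite dimensional vector space, let $O=\Sym(E)$ and let $\fm$ be the irrelevant ideal. A bounded complex $M$ of finitely generated graded $O$-modules is \emph{$r$-regular} if $\Tor_j^O(M,\C)_e=0$ for all $j$ and all $e>r+j$. Here cohomological degree $k$ counts as homological degree $-k$. For a module, the condition is equivalent to $H^i_\fm(M)_e=0$ for all $i$ and all $e>r-i$.

Let $E_1,\ldots,E_m$ be subspaces of $E$. Let $I_t$ be the ideal generated by $E_t$, and put $I_A=\sum_{t\in A}I_t$ for $A\subset[m]$. With $e_A$ the standard basis of the exterior algebra on $\C^m$, define a complex $\mc C$ by
\[
\mc C^k=\bigoplus_{|A|=k}(O/I_A)\,e_A,\qquad \delta(fe_A)=\sum_{t\notin A}f\,e_A\wedge e_t.
\]
Each module $\mc C^k$ is $0$-regular. Write $Z^k$, $B^k$ and $H^k$ for the cocycles, coboundaries and cohomology of $\mc C$.

\begin{proposition}
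\label{reg}
For $0\le k\le m$, the modules $Z^k$ and $H^k$ are $(m-k)$-regular.
\end{proposition}

\begin{proof}
We first show that, for $1\le k\le m$, the module $Q=\mc C^k/B^k$ is $r$-regular, where $r=m-k-1$. We use induction on $m$ and $\dim E$. If $k=m$ then $Q=0$, so assume $r\ge0$. The case $E=0$ is clear. If $\sum E_t\ne E$ then $\mc C$ is obtained by flat base change from $\Sym(\sum E_t)$, and we are done by induction. Assume therefore that $\sum I_t=\fm\ne0$.

Let $x$ be a general linear form, so that its kernel on $Q$ has finite length. Cokernels commute with base change, so $Q/xQ$ is the module attached to the images of the $E_t$ in $E/\C x$. It is thus $r$-regular. For $i\ge1$ we have an exact sequence
\[
H^{i-1}_\fm(Q/xQ)_{e+1}\to H^i_\fm(Q)_e\xrightarrow{\ x\ }H^i_\fm(Q)_{e+1}.
\]
The left term vanishes for $e>r-i$. Descending induction on $e$ gives $H^i_\fm(Q)_e=0$ in this range.

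It remains to treat $N=H^0_\fm(Q)$. Let $Q_t$ be the module attached to the arrangement with $E_t$ omitted. The map of \v{C}ech complexes which discards the summands with $t\in A$ is surjective, and its kernel is killed by $I_t$. Hence $I_t$ kills the kernel of $Q\to Q_t$. Since $Q_t$ is $(r-1)$-regular, $N_{\ge r}$ lies in this kernel. This holds for all $t$, and so $\fm N_{\ge r}=0$. Now let $f\in N_e$ with $e>r$. Its image in $H^0_\fm(Q/xQ)_e$ is zero, so $f=xg$ with $g\in Q_{e-1}$. Since the kernel of $x$ has finite length, $g$ lies in $N_{e-1}$. Thus $f=xg=0$, and $Q$ is $r$-regular.

It follows that $B^k$ is $(m-k)$-regular for all $k$. The sequences $0\to Z^k\to\mc C^k\to B^{k+1}\to0$ and $0\to B^k\to Z^k\to H^k\to0$ now give the proposition.
\end{proof}

The next result is needed only for Theorem~\ref{thmA}(b).

\begin{proposition}
\label{top}
For $m\ge1$, the complex $\mc C/Z^0$ is $(m-1)$-regular.
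\end{proposition}

\begin{proof}
Put $T_j(M)=\Tor_j(M,\C)_{j+m}$. The module $\mc C^k$, placed in cohomological degree $k$, is a $k$-regular complex. Hence $\mc C$ is $m$-regular, and the inclusion of its last term induces a surjection
\[
\lw{j+m}(E_1+\cdots+E_m)=\Tor_{j+m}(\mc C^m,\C)\longrightarrow T_j(\mc C).
\]
Let $\mc C'$ be the \v{C}ech complex of the subspaces $E_t$ of the external direct sum $E'=\bigoplus E_t$. The sum map $E'\to E$ induces $\mc C'\to\mc C$. The above surjection is natural, so $T_j(\mc C')\to T_j(\mc C)$ is surjective, where the source is computed over $\Sym(E')$. But $\mc C'$ is the tensor product over $\C$ of the complexes $\Sym(E_t)\to\C$, and so the inclusion $Z^0(\mc C')\to\mc C'$ is a quasi-isomorphism. It follows that $T_j(Z^0)\to T_j(\mc C)$ is surjective.

For $e\ge j+m$ we now know that $\Tor_j(Z^0,\C)_e\to\Tor_j(\mc C,\C)_e$ is surjective. Also $\Tor_{j-1}(Z^0,\C)_e=0$ by Proposition~\ref{reg}. The long exact sequence gives $\Tor_j(\mc C/Z^0,\C)_e=0$.
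\end{proof}

\subsection{The Koszul complex}
\label{ss:koszul}

Put $d=m+1$. Let $G=S_d$ act on $\{0,1,\ldots,m\}$, and let $S_m$ be the stabilizer of $0$. For $A\subset[m]$, let $G_A$ be the symmetric group on $A\cup\{0\}$. It is generated by the transpositions $(0\,t)$ with $t\in A$.

Let $U=(U_1,\ldots,U_n)$ be a tuple of finite dimensional representations of $G$. Let $\mc C(U)$ be the \v{C}ech complex for $E=\bigoplus U_i$, with $E_t$ the image of $1-(0\,t)$. It is $\Z^n$-graded, and $S_m$ acts on it, through both $E$ and the $e_A$. We have $O/I_A=\bigotimes_i\Sym((U_i)_{G_A})$, where the subscript denotes coinvariants. The part of $\mc C(U)$ of multidegree $(1,\ldots,1)$, which we call the \emph{multilinear part}, is therefore the complex $C(U)$ with
\[
C^k(U)=\bigoplus_{|A|=k}\Big(\bigotimes_{i=1}^n(U_i)_{G_A}\Big)e_A.
\]
It is additive in each $U_i$, and is unchanged if a trivial representation is added to the tuple. Define $U_\pi$ in the same way as $V_\pi$, with $G$ acting diagonally on each $U_B$. There are evident $S_m$-equivariant surjections $C(U_\pi)\to C(U)$.

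\begin{lemma}
\label{koszul}
Let $U_i=V_i^{\otimes d}$. The sign-isotypic part $C(U)^{\sgn}$ for the action of $S_m$ is isomorphic to the truncated Koszul complex
\[
R_1\otimes\lw{m}W\to R_2\otimes\lw{m-1}W\to\cdots\to R_d,
\]
naturally in $V$ and compatibly with merging.
\end{lemma}

\begin{proof}
Let $|A|=k$ and let $t_1<\cdots<t_{m-k}$ be the elements of $A^c=[m]\setminus A$. The summand of $C^k(U)$ indexed by $A$ is $(R_{k+1}\otimes W^{\otimes A^c})e_A$. Define
\[
\theta\big((r\otimes w_{t_1}\otimes\cdots\otimes w_{t_{m-k}})e_A\big)=\epsilon\, r\otimes(w_{t_1}\wedge\cdots\wedge w_{t_{m-k}}),
\]
where $e_A\wedge e_{A^c}=\epsilon\, e_{[m]}$. Then $\theta$ takes $\delta$ to the Koszul differential, and $\theta\sigma=\sgn(\sigma)\theta$ for $\sigma\in S_m$. The representation $C^k(U)$ is induced from the representation of $S_A\times S_{A^c}$ on this summand, on which $S_A$ acts by the sign character. By Frobenius reciprocity, $\theta$ is an isomorphism on the sign-isotypic part. The compatibilities are clear from the formula.
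\end{proof}

For $q\ge1$ put $M_q^{(d)}(V)=H^{q-1}(C(U))^{\sgn}$, with $U_i=V_i^{\otimes d}$. By the lemma, $M_q^{(d)}=K_{d-q,q}$ for $q\ge2$, and there is an exact sequence of $\Delta$-modules
\begin{equation}
\label{eq:linear}
0\to\lw{d}W\to M_1^{(d)}\to K_{d-1,1}\to0.
\end{equation}
If $d=p+q$ and $k=q-1$, then the bound $m-k$ in Proposition~\ref{reg} equals $p$. Note also that $K_{p,0}=0$ for $p\ge1$.

\begin{proof}[Proof of the first assertion of Theorem~\ref{thmA}(d)]
We may assume $n>p$. Fix $q\ge1$, and let $d$, $k$ and $U$ be as above. By Proposition~\ref{reg}, the $\Z^n$-graded module $Z^k(\mc C(U))$ is generated in total degrees at most $p$. Hence every $k$-cocycle of $C(U)$ is a sum of products $zu$, where $z$ is a cocycle of $C((U_i)_{i\in J})$ for some $J$ with $|J|\le p$, and $u\in\bigotimes_{i\notin J}U_i$. Regarding $u$ as a vector in a single member of the tuple $U_{\pi_J}$, we can form the same product in $C(U_{\pi_J})$, and it is again a cocycle. Thus the cocycles of these complexes together surject onto those of $C(U)$. Now take sign-isotypic parts and apply Lemma~\ref{koszul}.
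\end{proof}

\section{Resolutions of $\Delta$-modules}
\label{s:res}

We now prove parts (a) and (b) of Theorem~\ref{thmA}. The idea is to view multiplication by an element of $O$ as one more kind of merging map.

\subsection{Partition lattices}

Let $\Pi(L)$ be the set of partitions of a finite set $L$, and write $|\pi|$ for the number of blocks of $\pi$. A \emph{$\Pi(L)$-module} $M$ consists of vector spaces $M(\pi)$ with compatible maps $M(\pi)\to M(\pi')$ whenever $\pi'$ refines $\pi$. The indecomposable projective $\sP_\sigma$ has the value $\C$ on the refinements of $\sigma$ and $0$ elsewhere. Let $\Psi_\pi M$ be the quotient of $M(\pi)$ by the images from all strictly coarser partitions, and write $\Psi_0$ for this functor when $\pi$ is discrete. We use three standard facts.

\begin{itemize}
\item[(P1)] A bounded complex $M$ has a minimal projective resolution, whose $i$th term is $\bigoplus_\sigma\sP_\sigma\otimes L^i\Psi_\sigma M$. The space $L^i\Psi_\sigma M$ is $L^i\Psi_0$ of the restriction of $M$ to the coarsenings of $\sigma$, which form the partition lattice of the set of blocks of $\sigma$.
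\item[(P2)] For the simple module supported at $\sigma$, the space $L^i\Psi_0$ vanishes unless $i=|L|-|\sigma|$. Indeed, for non-discrete $\sigma$ the bar resolution identifies it with the reduced homology in degree $i-2$ of the open interval between the discrete partition and $\sigma$. The reduced homology of an open interval in a geometric lattice is concentrated in the top degree \cite{F}. Its Euler characteristic is the value $\mu(\sigma)$ of the M\"obius function. Hence, for a finite dimensional module $M$,
\[
\sum_i(-1)^i\dim L^i\Psi_0M=\sum_\sigma\mu(\sigma)\dim M(\sigma).
\]
Moreover, $\sum_\sigma\mu(\sigma)x^{|\sigma|}=x(x-1)\cdots(x-|L|+1)$.
\item[(P3)] If $F$ is a $\Delta$-module, then $(L^i\Psi F)(V)$ is $L^i\Psi_0$ of the $\Pi([n])$-module $\pi\mapsto F(V_\pi)$. Indeed, this restriction is exact, and it takes the free $\Delta$-module on a family of functors $F'$ to the projective module $\bigoplus_\sigma\sP_\sigma\otimes F'(V_\sigma)$.
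\end{itemize}

\subsection{The upper bound}

Keep the notation of \S\ref{ss:koszul}. Let $\mc M(U)$ be obtained from $\mc C(U)$ by one of the following constructions: the module $\mc C^k$, the module $H^k$, or the complex $\mc C/Z^0$. Let $M(U)$ be its multilinear part. For a fixed tuple $U$ of length $n$, we write $M$ for the $\Pi([n])$-module, or complex of modules, $\pi\mapsto M(U_\pi)$.

\begin{proposition}
\label{transfer}
If $\mc M(U)$ is $r$-regular for every tuple $U$, then $L^i\Psi_0M=0$ whenever $n>r+i+1$.
\end{proposition}

\begin{proof}
Put $\Pi=\Pi([n])$ and $\wh\Pi=\Pi([n]\amalg\{*\})$. We identify $\Pi$ with the set of partitions in $\wh\Pi$ in which $*$ is a singleton. Write $\sigma\in\wh\Pi$ as $\{B_0\cup\{*\},B_1,\ldots,B_b\}$, and call $B_1,\ldots,B_b$ its \emph{ordinary} blocks. Put
\[
\wh C(\sigma)=U_{B_0}\otimes C(U_{B_1},\ldots,U_{B_b}).
\]
The summand indexed by $A$ is the space of coinvariants of $\bigotimes U_i$ under the group $G_A^b$, which has one factor for each ordinary block. This subgroup of $G^n$ grows when $\sigma$ is refined. Thus $\wh C$ is a complex of $\wh\Pi$-modules. Applying the chosen construction to it, we get $\wh M$ with
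\[
\wh M(\sigma)=U_{B_0}\otimes M(U_{B_1},\ldots,U_{B_b}),\qquad \wh M|_\Pi=M.
\]
We claim that
\begin{equation}
\label{eq:hat}
L^i\Psi_\sigma\wh M=0\quad\text{if $\sigma$ has more than $r+i$ ordinary blocks.}
\end{equation}
The restriction of $\wh M$ to the coarsenings of $\sigma$ is $U_{B_0}$ tensored with the analogous object for the tuple $(U_{B_1},\ldots,U_{B_b})$. By (P1), it is therefore enough to prove \eqref{eq:hat} for the discrete partition.

For $\pi\in\Pi$ and a set $\beta$ of ordinary blocks of $\pi$, let $\pi^\beta\in\wh\Pi$ be obtained by joining all the blocks in $\beta$ to $*$. For a $\wh\Pi$-module $N$, define a $\Pi$-module $\Theta N$ by
\[
(\Theta N)(\pi)=\operatorname{coker}\Big(\bigoplus_{|\beta|=1}N(\pi^\beta)\to N(\pi)\Big).
\]
The functor $\Theta$ is right exact and $\Psi_0N=\Psi_0\Theta N$. It takes $\sP_\sigma$ to the corresponding projective $\Pi$-module if $\sigma\in\Pi$, and to zero otherwise. So there is a spectral sequence
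\[
L^a\Psi_0\,L^j\Theta\,\wh M\ \Longrightarrow\ L^{a+j}\Psi_0\wh M.
\]

To compute $(L^j\Theta N)(\pi)$, form the complex $\bigoplus_\beta N(\pi^\beta)$, with $\beta$ in homological degree $|\beta|$ and the usual Koszul signs. It is an exact functor of $N$, and its zeroth homology is $(\Theta N)(\pi)$. For $N=\sP_\sigma$ it is either zero or the augmented chain complex of a simplex, whose vertices are the blocks of $\pi$ contained in $B_0$. In each case it has no higher homology. Hence it computes $(L^j\Theta N)(\pi)$.

For $N=\wh M$, this complex is the multilinear part of the Koszul complex which computes $\Tor(\mc M(U_\pi),\C)$. That part has total degree $|\pi|$, where blocks are counted in $\Pi$. Thus $(L^j\Theta\wh M)(\pi)=0$ if $|\pi|>r+j$. By (P2), $L^a\Psi_0L^j\Theta\wh M=0$ if $n>r+j+a$. This proves \eqref{eq:hat}.

Now restrict the minimal projective resolution of $\wh M$ to $\Pi$. The restriction of $\sP_\sigma$ is the projective attached to the partition of $[n]$ obtained from $\sigma$ by deleting $*$, which has at most $b+1$ blocks. By \eqref{eq:hat}, we obtain a projective resolution of $M$ whose $i$th term involves only partitions with at most $r+i+1$ blocks. If $n>r+i+1$, then $\Psi_0$ kills this term.
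\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(a)]
Fix $q\ge1$ and put $d=p+q$. By Proposition~\ref{reg}, we may apply Proposition~\ref{transfer} to $H^{q-1}$ with $r=p$. Passing to the sign-isotypic summand and using (P3), we find that $L^i\Psi M_q^{(d)}$ vanishes in orders greater than $p+i+1$. This settles the case $q\ge2$. The $\Delta$-module $\lw{d}W$ is free and generated in order $1$. So \eqref{eq:linear} gives $L^i\Psi M_1^{(d)}=L^i\Psi K_{p,1}$ in orders at least $2$, which settles the case $q=1$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thmA}(b)]
Take $m=p$, $d=p+1$ and $n=m+i+1$. Let each $U_j$ be the regular representation of $G$, which is a direct summand of $(\C^d)^{\otimes d}$. In view of \eqref{eq:linear}, it suffices to show that $(L^i\Psi_0Z^0(C))^{\sgn}\ne0$ for $i\gg0$. By Propositions~\ref{top} and~\ref{transfer}, we have $L^i\Psi_0(C/Z^0(C))=0$. Hence
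\[
L^i\Psi_0Z^0(C)\to L^i\Psi_0C
\]
is surjective, and it suffices to show that $(L^i\Psi_0C)^{\sgn}\ne0$.

The space $L^j\Psi_0C^k$ vanishes for $j<n-1$ by Proposition~\ref{transfer} with $r=0$, and for $j>n-1$ by (P2). Put $D^k=(L^{n-1}\Psi_0C^k)^{\sgn}$. Since $n-1-i=m$, we get
\[
(L^i\Psi_0C)^{\sgn}=\operatorname{coker}(D^{m-1}\to D^m).
\]
Let $k$ be $m-1$ or $m$, and put $x_k=1/(k+1)!$. Then $C^k(U_\pi)^{\sgn}$ is isomorphic to a single summand $\bigotimes_{B\in\pi}(U_B)_{G_A}$. Each $U_B$ is a free $\C[G]$-module, so this space has dimension $(d!)^nx_k^{|\pi|}$. By (P2),
\[
\dim D^k=(d!)^n\,x_k\prod_{j=1}^{n-1}(j-x_k).
\]
If $m=1$ then $D^{m-1}=0$ and $D^m\ne0$. If $m\ge2$ then $x_m<x_{m-1}<1$, and $\dim D^m/\dim D^{m-1}$ tends to infinity with $n$ because the harmonic series diverges. In both cases the cokernel is non-zero for large $n$.
\end{proof}

\section{Generators of large order}
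\label{s:gen}

In this section we prove the lower bounds in parts (c) and (d) of Theorem~\ref{thmA}. Linear syzygies suffice for this. Throughout, $d=p+1$ and $D=\{0,1,\ldots,p\}$, and $\Sp_\lambda$ is the irreducible representation of a symmetric group attached to the partition $\lambda$.

\subsection{Linear syzygies as splines}

Let $T$ be a finite set and let $Y=(Y_1,\ldots,Y_n)$ be a tuple of representations of $S_T$. A \emph{spline on $T$} is a family $(\varphi_v)_{v\in T}$ of multilinear forms on $Y_1\times\cdots\times Y_n$ such that
\[
\varphi_v(y_1,\ldots,y_n)=\varphi_w(y_1,\ldots,y_n)\quad\text{whenever every $y_i$ is fixed by $(v\,w)$.}
\]
It is \emph{constant} if all the $\varphi_v$ are equal. Let $\Spl(Y)$ be the space of splines on $D$ modulo the constant ones. A spline for a merged tuple $Y_\pi$ is also a spline for $Y$, so we have maps $\Spl(Y_\pi)\to\Spl(Y)$.

\begin{lemma}
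\label{spline}
Let $V_0=\C^D$ and $Y_i=(V_i^*)^{\otimes D}$ for $1\le i\le n$. The $(1,\ldots,1)$ weight space of $K_{p,1}(V_0,V_1,\ldots,V_n)$ for $\mathrm{GL}(V_0)$ is isomorphic to $\Spl(Y)$. The isomorphism is natural in $V_1,\ldots,V_n$ and compatible with merging these factors.
\end{lemma}

\begin{proof}
Put $U_i=V_i^{\otimes D}$ and $U'=\bigotimes_{i\ge1}U_i$. In the given weight space of $R_q\otimes\lw{d-q}W$, each basis vector of $V_0$ appears exactly once. Sort the terms by the set $T\subset D$ of basis vectors that appear in $R_q$, and use the others to label the factors of the wedge product. This identifies the weight space with $\bigoplus_{|T|=q}\bigotimes_{i\ge1}(U_i)_{S_T}$. After the summand $T$ is multiplied by $(-1)^{\sum_{v\in T}v}$, the Koszul differential becomes the \v{C}ech differential. So the complex begins
\[
U'\to\bigoplus_{v\in D}U'\to\bigoplus_{v<w}\ \bigotimes_{i\ge1}(U_i)_{(v\,w)},
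\]
where the first map is diagonal and the second takes differences. Its middle cohomology is $\Spl(Y)$.
\end{proof}

\begin{lemma}
\label{hook}
Let $|T|\ge2$ and $\mu\vdash|T|$. The one-term tuple $(\Sp_\mu)$ has a non-constant spline on $T$ if and only if $\mu$ is a hook with at least two rows.
\end{lemma}

\begin{proof}
The linear strand of the Lascoux resolution (\cite{L}, \cite[\S 6.1]{W}) is
\[
K_{|T|-1,1}(V_0,V_1)=\bigoplus_{a+b=|T|,\ a,b\ge1}\bS_{(a,1^b)}(V_0)\otimes\bS_{(b,1^a)}(V_1).
\]
Apply Lemma~\ref{spline}, with $T$ in place of $D$ and $n=1$, and use Schur--Weyl duality for $V_1$.
\end{proof}

\subsection{The construction}

There is an $a\times b$ rectangle with $a+b=\lceil2\sqrt d\,\rceil$ and $ab\ge d$. Choose a partition $\lambda$ of $d$ which fits inside it. Let $h$ be the number of boxes in the union of the first row and the first column of $\lambda$, and put $\nu=d-h$. Then $h\le a+b-1<2\sqrt d$, and so
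\begin{equation}
\label{eq:nu}
\nu>d-2\sqrt d\ge p-2\sqrt p.
\end{equation}
Let $Y=(\Sp_\lambda,\C^D,\ldots,\C^D)$, with $\nu$ copies of the permutation representation. We write $\varepsilon_s$, for $s\in D$, for the standard basis of $\C^D$.

\begin{proposition}
\label{three}
Suppose $\nu\ge3$. There is a non-zero linear form on $\Spl(Y)$ which vanishes on the image of $\Spl(Y_\pi)$ whenever $\pi$ merges three of the copies of $\C^D$ and nothing else.
\end{proposition}

\begin{proof}
Let $T\subset D$. By Lemma~\ref{hook} and the branching rule, all splines on $T$ for the restriction of $\Sp_\lambda$ are constant if $|T|>h$. Since $\lambda$ has at least two rows, there is a non-constant one if $|T|=h$. Choose a set $T_0$ of size $h$ and a non-constant spline $\psi$ on it. After permuting $D$, we may assume that $0,1\in T_0$ and that $\psi_0(y)\ne\psi_1(y)$ for some $y\in\Sp_\lambda$. Define
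\[
\ell(\varphi)=\sum(\varphi_0-\varphi_1)(y,\varepsilon_{s_1},\ldots,\varepsilon_{s_\nu}),
\]
where the sum is over all sequences of distinct elements $s_1,\ldots,s_\nu$ of $D\setminus\{0,1\}$. This vanishes on constant splines, so it is a linear form on $\Spl(Y)$.

We first show that $\ell\ne0$. Write $D\setminus T_0=\{t_1,\ldots,t_\nu\}$. For $y'\in\Sp_\lambda$ and $x^1,\ldots,x^\nu\in\C^D$, put
\[
\varphi_v(y',x^1,\ldots,x^\nu)=
\begin{cases}
\psi_v(y')\prod_{j=1}^\nu(x^j_{t_j}-x^j_v)&\text{if }v\in T_0,\\
0&\text{if }v\notin T_0.
\end{cases}
\]
Suppose all the arguments are fixed by $(v\,w)$. If $v,w\in T_0$, then $\varphi_v$ and $\varphi_w$ agree factor by factor. If $v\in T_0$ and $w=t_j$, then the $j$th factor of $\varphi_v$ vanishes. Thus $\varphi$ is a spline. Only the sequence $(t_1,\ldots,t_\nu)$ contributes to $\ell(\varphi)$, and so $\ell(\varphi)=\psi_0(y)-\psi_1(y)\ne0$.

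Now let $\varphi$ be a spline for $Y_\pi$. By symmetry, assume that $\pi$ merges the first three copies of $\C^D$. Fix $s_4,\ldots,s_\nu$, and let $\Omega$ be their complement in $D$. It contains $0$ and $1$ and has $h+3$ elements. For a two-element subset $A$ of $\Omega$, let
\[
u_A=\sum\varepsilon_{s_1}\otimes\varepsilon_{s_2}\otimes\varepsilon_{s_3}\in(\C^D)^{\otimes3},
\]
summed over distinct $s_1,s_2,s_3\in\Omega\setminus A$. It suffices to show that
\begin{equation}
\label{eq:vanish}
(\varphi_0-\varphi_1)(y,u_{\{0,1\}},\varepsilon_{s_4},\ldots,\varepsilon_{s_\nu})=0.
\end{equation}
The only $A$ disjoint from $\Omega\setminus\{0,1\}$ is $\{0,1\}$. By inclusion--exclusion,
\[
u_{\{0,1\}}=\sum_{J\subset\Omega\setminus\{0,1\},\ |J|\le2}(-1)^{|J|}\,u^J,\qquad\text{where } u^J=\sum_{A\supset J}u_A.
\]
Fix $J$ and put $T=\Omega\setminus J$. The vectors $u^J,\varepsilon_{s_4},\ldots,\varepsilon_{s_\nu}$ are all fixed by $S_T$. Since $\varphi$ is a spline for the merged tuple, the linear forms $\varphi_v(-,u^J,\varepsilon_{s_4},\ldots,\varepsilon_{s_\nu})$, for $v\in T$, form a spline on $T$ for $\Sp_\lambda$. As $|T|\ge h+1$, this spline is constant. As $0,1\in T$, the term $u^J$ contributes zero to \eqref{eq:vanish}. This completes the proof.
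\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(c) and of the second assertion of (d)]
If $\nu\le2$, then \eqref{eq:nu} gives $p/2-\sqrt p<1$ and $p-2\sqrt p-2<0$. Both assertions then hold because $F_p$ is non-zero and vanishes in order $0$.

Suppose $\nu\ge3$. Let $V=(V_0,V_1,\ldots,V_{\nu+1})$ with every $V_i$ equal to $\C^D$, and call the last $\nu$ indices \emph{special}. The representations $\Sp_\lambda$ and $\C^D$ are direct summands of $(V_i^*)^{\otimes D}$. So Lemma~\ref{spline} and Proposition~\ref{three} give a non-zero linear form on $F_p(V)$ which kills the image of $F_p(V_\pi)$ whenever $\pi$ merges three special indices and nothing else. It therefore kills this image whenever some block of $\pi$ contains three special indices, since such a $\pi$ is refined by one of the previous kind.

By \eqref{eq:nu}, this applies to every partition with at most $p/2-\sqrt p<\nu/2$ blocks. It also applies to every $\pi_J$ with $|J|\le p-2\sqrt p-2<\nu-2$. In neither case can the images span $F_p(V)$.
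\end{proof}

\section{Hilbert series}
\label{s:hilb}

We now prove Theorems~\ref{thmB} and~\ref{thmC}. The complex $\mc D$ below is, for $k=0$, a complex of Sidman, which Derksen used to study Hilbert series of subspace arrangements \cite[\S 5]{D}. We apply the same idea to all the cohomology modules, equivariantly.

\subsection{The form of the series}

For $a\ge q\ge1$, define a virtual polynomial functor of $V$ by
\[
N_q^{(a)}=\sum_{j=0}^{a-q}(-1)^j\,\big[M_q^{(a-j)}\otimes\Sym^jW\big].
\]
For partitions $\lambda_1,\ldots,\lambda_n$ of $a$, let $c(\lambda_1,\ldots,\lambda_n)$ be the multiplicity of $\bigotimes_i\bS_{\lambda_i}(V_i)$ in it. We allow $n=0$.

\begin{lemma}
\label{cube}
The number $c(\lambda_1,\ldots,\lambda_n)$ is unchanged when an entry equal to $(a)$ is deleted. It vanishes if more than $a-q$ entries differ from $(a)$.
\end{lemma}

\begin{proof}
Use the notation of \S\ref{ss:koszul} with $d=a$, $m=a-1$ and $k=q-1$. For $J\subset[m]$, let $\mc H_J$ be the $k$th cohomology of the \v{C}ech complex of the subspaces $E_t$ with $t\notin J$. Discarding summands gives maps $\mc H_J\to\mc H_{J\cup\{t\}}$. These assemble into an $S_m$-equivariant complex of $\Z^n$-graded $O$-modules
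\[
\mc D^j=\bigoplus_{|J|=j}\mc H_J\,e_J.
\]
Suppose $U_i=V_i^{\otimes a}$. The multilinear part of $\mc H_J$ is the analogous space for $a-|J|$ tensor positions, tensored with $W^{\otimes J}$. Since $S_J$ acts on $e_J$ by the sign character, the multilinear sign-isotypic part of $\mc D^j$ is $M_q^{(a-j)}\otimes\Sym^jW$. By additivity and Schur--Weyl duality, $c(\lambda_1,\ldots,\lambda_n)$ is therefore the Euler characteristic of the multilinear sign-isotypic part of $\mc D$ for $U_i=\Sp_{\lambda_i}$. Deleting a trivial representation does not change this part, which proves the first assertion.

For the second, we may assume that no $\Sp_{\lambda_i}$ is trivial and that $n>a-q=m-k$. Then $E$ has no $G$-coinvariants, so $\sum I_t=\fm$. A prime other than $\fm$ thus fails to contain some $I_t$. After localizing at it, all the maps $\mc H_J\to\mc H_{J\cup\{t\}}$ become isomorphisms, and $\mc D$ becomes exact. Hence $\mc D$ has cohomology of finite length, and is quasi-isomorphic to $R\Gamma_\fm(\mc D)$. By Proposition~\ref{reg} each $\mc H_J$ is $(m-k)$-regular, so all its local cohomology vanishes in total degree $n$. Thus $\mc D$ is exact in total degree $n$, and the Euler characteristic is zero.
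\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put
\[
P_{a,q}=\sum_{n=0}^{a-q}\frac1{n!}\sum_{\lambda_1,\ldots,\lambda_n\ne(a)}c(\lambda_1,\ldots,\lambda_n)\,s_{\lambda_1}\cdots s_{\lambda_n}.
\]
By Lemma~\ref{cube}, the series of $N_q^{(a)}$, with weights $1/n!$, is $P_{a,q}\,e^{s_{(a)}}$. By its definition and \eqref{eq:linear}, $P_{a,q}$ is computed from the characters of the $K_{j,q}$ with $j\le a-q$, in orders at most $a-q$. This gives the last assertion of the theorem.

We have $\sum_{i+j=e}(-1)^j[\lw{i}W\otimes\Sym^jW]=0$ for $e>0$. Inverting the definition of $N_q^{(a)}$ therefore gives
\[
\big[M_q^{(d)}\big]=\sum_{a=q}^dN_q^{(a)}\cdot\big[\lw{d-a}W\big].
\]
The character of $\lw{j}W$ is $\sum_{\mu\vdash j}\sgn(\mu)z_\mu^{-1}\,p_\mu\otimes\cdots\otimes p_\mu$. Multiplying characters by $p_\mu\otimes\cdots\otimes p_\mu$ acts on series as $\tau_\mu$. Together with \eqref{eq:linear}, this proves the formula for $f_p^{(d)}$.

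Finally, we pass from $f_p$ to $f_p^*$ by multiplying the order $n$ term by $n!$. If $g$ is a homogeneous polynomial of degree $j$ and $l$ is a linear form, this takes $ge^l$ to $j!\,g/(1-l)^{j+1}$. The statement about the denominator follows.
\end{proof}

\subsection{The series $f_4$}

We recall two results of Oeding, Raicu and Sam \cite[\S 3]{ORS}. The first is that $K_{p,q}(V)=0$ if $p+q<b_n(q)$. Here $b_1(0)=0$, $b_1(q)=\infty$ for $q>0$, and $b_n(q)$ is the minimum of $(b_{n-1}(q-j)+j)(j+1)$ over $0\le j\le q$. Since
\[
(r(r+1)+j)(j+1)-(r+j)(r+j+1)=jr(r-1)\ge0,
\]
induction gives $b_n(q)\ge q(q+1)$. Thus $K_{p,q}=0$ for $p<q^2$, and $F_4=K_{4,1}\oplus K_{4,2}$.

The second is that $K_{p,q}(V_1,\ldots,V_n)$ is a subquotient of
\[
\bigoplus_{i,j\ge0}H^j\big(\P(V_n),\lw{i}(W'\otimes\mc R)\otimes\mc Q^{p+q-i}\big)\otimes K_{p-i+j,q-j}(V_1,\ldots,V_{n-1}),
\]
where $W'=V_1\otimes\cdots\otimes V_{n-1}$, and $\mc R$ and $\mc Q$ are the tautological subbundle and quotient line bundle. By Bott's theorem, for $j\ge1$ and $e\ge0$ the space $H^j(\bS_\alpha\mc R\otimes\mc Q^e)$ can be non-zero only if $\alpha_j\ge e+j+1$, and it is then the Schur functor of $(\alpha_1-1,\ldots,\alpha_j-1,e+j,\alpha_{j+1},\ldots)$.

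\begin{lemma}
\label{types}
The only partitions that can occur in $K_{4,2}$ are $(6)$, $(3,3)$ and $(2,2,2)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $V_n$. If $j=0$ then $K_{4-i,2}\ne0$ forces $i=0$, which gives $(6)$. If $j=1$ then $i\le4$, and we need a partition $\alpha$ of $i$ with $\alpha_1\ge8-i$. So $\alpha=(4)$, which gives $(3,3)$. If $j=2$ then $i=6$ and $\alpha_2\ge3$. So $\alpha=(3,3)$, which gives $(2,2,2)$.
\end{proof}

We finish by examining harmonic cocycles. For two factors, Laplacians were used to compute the corresponding homology by Friedman and Hanlon \cite{FH}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $d=6$ and $U_i=\Sp_{\lambda_i}$. The multiplicity of $\bigotimes\bS_{\lambda_i}(V_i)$ in $K_{4,2}$ is $\dim H^1(C(U))^{\sgn}$. Trivial representations can be deleted, which accounts for the factor $e^{s_{(6)}}$. By Lemma~\ref{types}, we may assume that $a$ of the $\lambda_i$ equal $(2,2,2)$ and the other $b$ equal $(3,3)$.

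Choose invariant Hermitian forms and identify coinvariants with invariants. A class in $H^1(C(U))^{\sgn}$ has a unique representative $\sum_{t=1}^5u_te_t$ orthogonal to the coboundaries, that is, with $\sum u_t=0$. This representative is sign-isotypic. So $u=u_1\in\bigotimes_iU_i^{(0\,1)}$ is alternating under the group $S_4$ of permutations of $\{2,\ldots,5\}$, and $u_t=-(1\,t)u$ for $t\ge2$. Hence
\begin{equation}
\label{eq:harm}
\|u\|^2=\sum_{t=2}^5\langle(1\,t)u,u\rangle.
\end{equation}

Let $\rho_{i,t}$ be the orthogonal projection of $U_i^{(0\,1)}$ onto the invariants of $S_{\{0,1,t\}}$, and put $N_t=\sum_i(1-\rho_{i,t})$. The eigenvalues of $N_t$ are non-negative integers. The cocycle condition says that $\bigotimes_i\rho_{i,t}$ kills $u$, that is, $u$ has no component in the kernel of $N_t$. In the two-dimensional irreducible representation of $S_{\{0,1,t\}}$, a unit vector $v$ fixed by $(0\,1)$ satisfies $\langle(1\,t)v,v\rangle=-\tfrac12$. Therefore
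\[
\langle(1\,t)u,u\rangle=\big\langle(-\tfrac12)^{N_t}u,u\big\rangle\le\tfrac14\|u\|^2,
\]
with equality only if $N_tu=2u$. By \eqref{eq:harm}, equality holds for all four values of $t$. Thus $\sum_tN_tu=8u$.

If $\lambda_i=(2,2,2)$, then $U_i^{(0\,1)}=\Sp_{(2,2)}$ as a representation of $S_4$, and $\rho_{i,t}=0$. If $\lambda_i=(3,3)$, then $U_i^{(0\,1)}=\Sp_{(3,1)}$ and each $\rho_{i,t}$ has rank one, so $\sum_t\rho_{i,t}=4/3$ by Schur's lemma. Hence $\sum_tN_t$ is the scalar $4a+8b/3$. If $u\ne0$, then $(a,b)$ must be $(2,0)$ or $(0,3)$.

The sign character of $S_4$ occurs exactly once in each of $\Sp_{(2,2)}^{\otimes2}$ and $\Sp_{(3,1)}^{\otimes3}$, so both multiplicities are at most one. The space $K_{4,2}$ is non-zero for $\P^2\times\P^2$ by the Lascoux resolution, and for $\P^1\times\P^1\times\P^1$ by \cite{Ru} (see also \cite[Main Theorem]{ORS}). In the first case only $(a,b)=(2,0)$ is available, and in the second only $(0,3)$. So both multiplicities equal one, which is the stated formula.
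\end{proof}

\section{Questions and problems}

\newcounter{quescount}
\def\ques{\par\vskip 1ex\noindent ({\bf \refstepcounter{quescount}\thequescount})\ }

\ques
What is the largest order of a minimal generator of $F_p$? We have shown that it is greater than $p/2-\sqrt p$ and at most $p+1$. Is it $p/2+o(p)$?

\ques
What is the degree of $P_{a,q}$? For $(a,q)=(6,2)$ our bound is $4$, while the degree is $3$.

\ques
Does Theorem~\ref{thmA} hold in positive characteristic? The proof of Proposition~\ref{reg} works over any infinite field, but our passage to syzygies uses the exactness of taking sign-isotypic parts.

\end{document}
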